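# A short proof of the spectral comparison for Riemannian submersions with compact minimal fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessa, Montenegro and Piccione proved that, for a Riemannian submersion with compact minimal fibers, the spectrum of the base lies in that of the total space, and the two essential spectra have the same infimum. We give a short, self-contained proof. The resolvent preserves positivity, and every compactly supported continuous function on the total space is dominated by a function lifted from the base. Because of this, the identity that gives the spectral inclusion also gives the reverse inequality for the infima.

## 1. Introduction

As in [BMP], manifolds are connected, complete and without boundary. Let $L_M$ be the closure in $L^2(M)$ of $-\operatorname{div}\nabla$ on $C_c^\infty(M)$. It is a nonnegative self-adjoint operator [G]. Write $\sigma(M)$, $\sigma_p(M)$ and $\sigma_{\rm ess}(M)$ for its spectrum, its set of eigenvalues and its essential spectrum. We set $\inf\emptyset=+\infty$ and work with real-valued functions.

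**Theorem** ([BMP, Theorem 1]). *Let $\pi\colon M\to N$ be a Riemannian submersion with compact minimal fibers. Then:*

*(i) $\sigma_{\rm ess}(N)\subset\sigma_{\rm ess}(M)$, $\ \sigma_p(N)\subset\sigma_p(M)$ and $\sigma(N)\subset\sigma(M)$.*

*(ii) $\inf\sigma_{\rm ess}(N)=\inf\sigma_{\rm ess}(M)$. In particular, $M$ has discrete spectrum if and only if $N$ does.*

The fibers may be disconnected or zero-dimensional, so finite coverings are included.

### Earlier proofs

Part (i) rests on the classical fact that $f\mapsto f\circ\pi$ commutes with the Laplacians (see Watson [W]). The harder part is the inequality
$$\inf\sigma_{\rm ess}(M)\ge\inf\sigma_{\rm ess}(N),\tag{1}$$
because it concerns all functions on $M$, and not only lifted ones.

I know of two proofs of (1). Both start from the Donnelly–Li decomposition principle [DL]. From it they derive Persson's formula, which expresses $\inf\sigma_{\rm ess}$ through the Dirichlet fundamental tones of complements of compact sets. Both then need a further geometric estimate to compare these tones.

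- **Bessa, Montenegro and Piccione [BMP]** exhaust an open subset of $N$ by bounded domains and take a positive first Dirichlet eigenfunction $\varphi$ on each. They lift the field $-\nabla\log\varphi$ and apply a Barta-type inequality.
- **Polymerakis [P1, P2]** uses Bordoni's pushdown $u\mapsto(\int_{\pi^{-1}(x)}u^2)^{1/2}$. He differentiates the fiber integral by the first variation formula, shows that the pushdown is Lipschitz, and bounds its Rayleigh quotient. See [P1, Lemma 3.1] and [P2, Proposition 3.1 and Corollary 1.2]. This is the simplest earlier proof I know. It also covers fibers of basic mean curvature.

### What is new

The new contribution is the proof of (1) in Section 4. It shows that no further geometric estimate is needed: (1) follows from the same commutation relation as (i). Each of the two stages of the earlier proofs is replaced by a few lines about bounded linear operators.

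| Stage | Earlier proofs | This proof |
|---|---|---|
| Compare $M$ with $N$ | Dirichlet eigenfunctions and Barta's inequality, or regularity and gradient estimates for the nonlinear pushdown | Dominate a function by a lift (Lemma 2) |
| Pass to the essential spectrum | Dirichlet Laplacians on open subsets, the decomposition principle and Persson's formula | Multiply the resolvent by an indicator function |

The tools themselves are classical. Section 3 is the standard lifting argument, proved in full so that no lemma of [BMP] is assumed. The repeated squaring in Lemma 2 is the device used by Krein and Lax for symmetrizable operators [K, L]. The idea that compact sets do not affect the essential spectrum goes back to Weyl and also underlies [DL].

## 2. Two textbook facts

**(A) Weyl's criterion** [RS, §VII.3]. A number $\lambda$ lies in the essential spectrum of a self-adjoint operator $L$ if and only if $(L-\lambda)u_n\to0$ for some orthonormal sequence $(u_n)$ in its domain. We call this a *Weyl sequence*. The rest of the spectrum consists, by definition, of isolated eigenvalues of finite multiplicity.

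**(B) The resolvent.** The operator $T=(1+L_M)^{-1}$ *preserves positivity*, meaning that $u\ge0$ implies $Tu\ge0$. Moreover, $\mathbf 1_CT$ is a compact operator for every compact set $C\subset M$.

We recall the proof of (B). The function $v=Tu$ lies in $H_0^1(M)$ and satisfies $\langle v,w\rangle_{H^1}=\langle u,w\rangle$ for all $w\in H^1_0(M)$. If $u\ge0$, the choice $w=\min(v,0)$ gives $\|w\|_{H^1}^2=\langle u,w\rangle\le0$, so $v\ge0$. For any $u$, the choice $w=v$ gives $\|Tu\|_{H^1}\le\|u\|$. Hence $\mathbf 1_CT$ is compact, because the restriction $H^1_0(M)\to L^2(C)$ is compact by Rellich's theorem.

## 3. Lifting functions: proof of (i)

**Lemma 1.** *The map $\pi$ is proper. For some constant $c>0$, the formula $Jf=c^{-1/2}f\circ\pi$ defines a linear isometry of $L^2(N)$ into $L^2(M)$. It maps $\operatorname{Dom}L_N$ into $\operatorname{Dom}L_M$, and*
$$L_MJf=JL_Nf\qquad(f\in\operatorname{Dom}L_N).\tag{2}$$

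*Proof. Properness.* Fix $x_0\in N$. Given $p\in M$, join $\pi(p)$ to $x_0$ by a minimizing geodesic and lift it horizontally, starting at $p$. The lift has the same speed, so by completeness it exists on the whole interval. Thus $p$ lies within distance $d(\pi(p),x_0)$ of the compact fiber $\pi^{-1}(x_0)$. Preimages of compact sets are therefore closed and bounded, hence compact.

*Divergence.* The horizontal lift $\tilde X$ of a vector field $X$ on $N$ satisfies
$$\operatorname{div}\tilde X=(\operatorname{div}X)\circ\pi.\tag{3}$$
To see this, lift a local orthonormal frame $(e_i)$ of $N$ and complete it by a vertical orthonormal frame $(v_\alpha)$. For a unit field $e$ and any field $Y$ we have $\langle\nabla_eY,e\rangle=\langle[e,Y],e\rangle$. Since also $\tilde X\perp v_\alpha$,
$$\operatorname{div}\tilde X=\sum_i\langle[\tilde e_i,\tilde X],\tilde e_i\rangle-\Big\langle\tilde X,\sum_\alpha\nabla_{v_\alpha}v_\alpha\Big\rangle.$$
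The first sum is $(\operatorname{div}X)\circ\pi$, because $[\tilde e_i,\tilde X]$ is $\pi$-related to $[e_i,X]$. The last term vanishes because the fibers are minimal.

*Isometry.* Let $\nu=\pi_*\mathrm{vol}_M$, which is locally finite by properness. By (3) and the divergence theorem, $\int_N\operatorname{div}X\,d\nu=0$ for every compactly supported $X$. In a chart where $\mathrm{vol}_N=\rho\,dx$, take $X=(\varphi/\rho)\partial_j$ with $\varphi$ a test function. This gives $\int(\partial_j\varphi)\rho^{-1}d\nu=0$, so the distribution $\rho^{-1}\nu$ has zero gradient. As $N$ is connected, $\nu=c\,\mathrm{vol}_N$ for a constant $c>0$. Thus $J$ is an isometry.

*Commutation.* For $f\in C_c^\infty(N)$, the function $f\circ\pi$ lies in $C_c^\infty(M)$, and its gradient is the horizontal lift of $\nabla f$. So (3) gives (2) for such $f$. The general case follows by taking closures, since $J$ is bounded. ∎

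**Proof of (i).** By Lemma 1, $J$ sends eigenfunctions to eigenfunctions and Weyl sequences to Weyl sequences, with the same $\lambda$. This gives the first two inclusions. The third follows from $\sigma=\sigma_p\cup\sigma_{\rm ess}$. ∎

## 4. Positivity: proof of (ii)

**Lemma 2.** *Let $A$ and $B$ be bounded operators on $L^2(N)$ and $L^2(M)$ respectively, with $BJ=JA$. If $B$ is self-adjoint and preserves positivity, then $\|B\|\le\|A\|$.*

*Proof.* Let $u\in C_c(M)$ with $\|u\|=1$. Then $-Jf\le u\le Jf$, where $f\in L^2(N)$ is a large multiple of the indicator function of $\pi(\operatorname{supp}u)$. Applying $B^n$ preserves these inequalities. Hence
$$|B^nu|\le B^nJf=JA^nf,\qquad\text{so}\qquad\|B^nu\|\le\|A\|^n\|f\|.$$
On the other hand, $\|B^nu\|^2=\langle B^{2n}u,u\rangle\le\|B^{2n}u\|$. By induction, for $n=1,2,4,8,\dots$,
$$\|Bu\|\le\|B^nu\|^{1/n}\le\|A\|\,\|f\|^{1/n}.$$
Let $n\to\infty$ and use the density of $C_c(M)$ in $L^2(M)$. ∎

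**Proof of (ii).** By (i) it remains to prove (1), and we may assume $\inf\sigma_{\rm ess}(N)>0$. Fix numbers $0<a<b<\inf\sigma_{\rm ess}(N)$. Put
$$S=(1+L_N)^{-1},\qquad T=(1+L_M)^{-1}.$$
By (2), $(1+L_M)JS=J$, that is, $TJ=JS$.

The spectral projection $Q$ of $L_N$ for $[0,b]$ has finite rank. Let $(\varphi_i)$ be an orthonormal basis of its range. For a compact set $K\subset N$, let $\chi=\mathbf 1_{N\setminus K}$. Then
$$\|\chi S\chi\|\le\|(1-Q)S\|+\|\chi Q\|\le\frac1{1+b}+\Big(\sum_i\int_{N\setminus K}\varphi_i^2\Big)^{1/2}.$$
Choose $K$ so large that the right side is at most $1/(1+a)$.

Put $\tilde\chi=\chi\circ\pi$ and $B=\tilde\chi T\tilde\chi$. This operator is self-adjoint, preserves positivity by (B), and satisfies $BJ=J\chi S\chi$. Lemma 2 gives
$$\|B\|\le\frac1{1+a}.$$
Moreover, $1-\tilde\chi$ is the indicator function of the compact set $\pi^{-1}(K)$. By (B), the operator $(1-\tilde\chi)T$ and its adjoint are compact. Hence so is
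$$T-B=(1-\tilde\chi)T+\tilde\chi\,T(1-\tilde\chi).$$

Now let $\lambda\in\sigma_{\rm ess}(M)$, with Weyl sequence $(u_n)$. Then
$$u_n-(1+\lambda)Tu_n=T(L_M-\lambda)u_n\to0.$$
Also $(T-B)u_n\to0$, since $T-B$ is compact and $u_n\to0$ weakly. Therefore
$$1=\lim_{n\to\infty}(1+\lambda)\|Bu_n\|\le\frac{1+\lambda}{1+a},$$
so $\lambda\ge a$. Letting $a$ increase to $\inf\sigma_{\rm ess}(N)$ proves (1), whether this infimum is finite or infinite. ∎

This completes the proof of the theorem.

## 5. Remarks

**1. The bottom of the spectrum.** Lemma 2 with $A=S$ and $B=T$ gives $\|T\|\le\|S\|$. Together with (i), this shows that $\inf\sigma(M)=\inf\sigma(N)$, which is also proved in [BMP].

**2. Incomplete manifolds.** The proof works for the Friedrichs Laplacians of incomplete manifolds, provided $\pi$ is assumed proper. Only the passage to closures in Lemma 1 changes. The map $J$ preserves the $H^1$ norm on $C_c^\infty(N)$, so it maps $H^1_0(N)$ into $H_0^1(M)$. For $g\in C_c^\infty(N)$, the function $Sg$ is smooth by elliptic regularity. By (3), the function $JSg\in H_0^1(M)$ solves $(1-\operatorname{div}\nabla)JSg=Jg$, so $JSg=TJg$. By density $JS=TJ$, which is equivalent to (2).

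**3. Basic mean curvature.** The same proof recovers Polymerakis's extension of the theorem ([P1, Theorem 1.2] and [P2, Corollary 1.2]). Suppose that $M$ and $N$ are complete, the fibers are compact, and their mean curvature vector is the lift of a field $Z$ on $N$. The computation of (3) now gives
$$\operatorname{div}\tilde X=(\operatorname{div}X-\langle X,Z\rangle)\circ\pi.$$
By Fubini's theorem $\nu=V\,\mathrm{vol}_N$, where $V$ is the smooth positive function giving the volumes of the fibers. Integrating the displayed identity for compactly supported $X$ yields $Z=-\nabla\log V$. Thus $f\mapsto f\circ\pi$ is an isometry of $L^2(N,\nu)$ into $L^2(M)$ that intertwines the weighted Laplacian
$$L_V=-V^{-1}\operatorname{div}(V\nabla\,\cdot\,)$$
with $L_M$. The operator $L_V$ is essentially self-adjoint on $C_c^\infty(N)$ [G]. The proofs of (i) and (ii) then apply unchanged, with $L_V$ in place of $L_N$.
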